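\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Gm}{\mathbb G_m}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\W}{\mathbb W}
\newcommand{\Dsg}{D^{\mathbb Z}_{\mathrm{sg}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\mult}{mult}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

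\begin{document}

\title{Exceptional collections for graded toric singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Gorenstein toric rings with a positive monomial grading have a full exceptional collection in their graded singularity category. In every dimension and for every such grading, a collection exists if and only if the singularity is isolated. The same condition characterizes the existence of a silting object. More generally, a crepant resolution of a graded isolated singularity with Gorenstein parameter $a$ divides the singularity category into $a$ equivalent semi-orthogonal pieces, each built from the fixed loci of the resolution. As a special case, every smooth toric Fano variety has a full rectangular Lefschetz collection with respect to any root of its anticanonical bundle.
\end{abstract}

\maketitle
\tableofcontents

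\section{Introduction}

The graded singularity category $\Dsg(R)$ of a graded Gorenstein ring $R$ is the stable category of its graded maximal Cohen--Macaulay modules \cite{Buch,Orl}. A central problem in Cohen--Macaulay representation theory is to decide when it is generated by an exceptional collection, a silting object or a tilting object; see the survey \cite{Iya}. Such a generator describes the modules in terms of a dg algebra with finite-dimensional cohomology.

There are answers for several families of rings. These include the simple singularities \cite{KST}, rings of dimension one \cite{BIY}, isolated quotient singularities with their standard grading \cite{Ueda,IT}, and invertible polynomials with their maximal grading \cite{FKK}. In this paper we treat toric rings.

The natural starting point is a theorem of Orlov. Let $X$ be the stacky Proj of $R$, and suppose that the Gorenstein parameter $a$ is positive, as it is for toric rings. Then
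\[
D^b(X)=\langle \cO_X,\cO_X(1),\dots,\cO_X(a-1),\Dsg(R)\rangle .
\]
If $R$ is toric with an isolated singularity, then $D^b(X)$ has a full exceptional collection by the work of Kawamata \cite{Kaw}. This is not enough: the orthogonal of an exceptional object in a category with a full exceptional collection may contain no exceptional object at all \cite{KuzJH}. We need a collection on $X$ that contains all $a$ line bundles at once. Kawamata's construction builds $X$ by wall-crossings, and for $a>1$ these line bundles need not fit into the grade-restriction window at an intermediate wall.

We replace the singular cone $\Spec R$ by a crepant resolution and consider windows at all of its fixed components simultaneously. Crepancy makes the jump in window length at each component exactly $a$ times the weight of $\cO(1)$. The window for $X$ can then be cut into $a$ translates of a single block, and it suffices to place $\cO$ in that block.

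\subsection{Toric singularities}
Let $P$ be a lattice polytope of dimension $d-1\geq1$, placed at height one in $N=\Z^d$. Let $\sigma$ be the cone over $P$, let $M$ be the dual lattice, and put $R=\C[\sigma^\vee\cap M]$. Every Gorenstein affine toric variety of dimension $d$ with a torus-fixed point has this form. A lattice point $v$ in the interior of $\sigma$ grades $R$, with the monomial $m$ in degree $\langle m,v\rangle$. These are all the positive monomial gradings. The Gorenstein parameter $a$ is the height of $v$. We write $\Vol(P)$ for the normalized volume.

\begin{thm}[Theorem~\ref{thm:toric}]\label{thm:intro1}
For every $P$ and $v$, the following are equivalent.
\begin{enumerate}
\item $\Spec R$ is smooth away from its vertex.
\item $\Dsg(R)$ has a full exceptional collection.
\item $\Dsg(R)$ has a silting object.
\end{enumerate}
In this case the collection has length $a(\Vol(P)-1)$.
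\end{thm}

\subsection{Crepant resolutions}
The decomposition behind Theorem~\ref{thm:intro1} does not require a large torus. For resolutions by varieties it takes the following form.

\begin{thm}[Theorem~\ref{thm:crepant}]\label{thm:intro2}
Let $R$ be a positively graded normal Gorenstein domain of dimension at least two, with $R_0=\C$ and Gorenstein parameter $a$. Let $Y\to\Spec R$ be a projective $\Gm$-equivariant crepant resolution which is an isomorphism away from the vertex. Then
\[
D^b(X)=\langle\cA,\cA(1),\dots,\cA(a-1)\rangle,
\]
where $\cA$ contains $\cO_X$ and has a semi-orthogonal decomposition into the derived categories of the components of $Y^{\Gm}$. The category $\Dsg(R)$ has a semi-orthogonal decomposition into $a$ copies of the orthogonal of $\cO_X$ in $\cA$.
\end{thm}

\subsection{Applications to toric Fano varieties}
A decomposition of the shape displayed in Theorem~\ref{thm:intro2} is called a rectangular Lefschetz decomposition \cite{KuzL}. Cones over toric Fano varieties give the following.

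\begin{cor}[Corollary~\ref{cor:fano}]
Let $B$ be a smooth toric Fano variety and $L$ an ample line bundle with $L^{a}\cong\omega_B^{-1}$. There are objects $E_1=\cO_B,E_2,\dots,E_k$ such that the $E_i\otimes L^j$ with $0\le j<a$, ordered first by $j$ and then by $i$, form a full exceptional collection.
\end{cor}

\subsubsection{Comparison with the literature}
The closest earlier results are those of Ueda \cite{Ueda} and Iyama--Takahashi \cite{IT} on quotient singularities, and those of Amiot--Iyama--Reiten \cite{AIR} on cyclic quotients and toric threefolds with certain gradings of Gorenstein parameter one. In these cases a noncommutative crepant resolution is available. Its existence for all Gorenstein toric singularities is a conjecture of Van den Bergh; see \cite{MS,HN} for recent progress. Theorem~\ref{thm:intro1} does not use such a resolution, and puts no restriction on the dimension, the class group or the point $v$.

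Where they apply, the cited results give a stronger conclusion, namely a tilting object. We do not construct tilting objects, and we do not prove Van den Bergh's conjecture. For $a=1$, the existence statement in Theorem~\ref{thm:intro1} follows from Orlov's theorem and the small refinement of Kawamata's theorem in Lemma~\ref{lem:toricstack}. The main new point is the case $a>1$.

Our tools are the windows of Segal \cite{Seg}, Halpern-Leistner \cite{HL} and Ballard--Favero--Katzarkov \cite{BFK}. For one stratum, Proposition~\ref{prop:sod} is the usual wall-crossing decomposition of \cite{BFK,HL}. For several strata, its components are categorical analogues of the stable envelopes of Maulik and Okounkov \cite{MO}. The idea of constructing such functors by grade restriction goes back to Halpern-Leistner, Maulik and Okounkov. Kuznetsov \cite{KuzL} constructs crepant categorical resolutions from rectangular Lefschetz decompositions, and Theorem~\ref{thm:intro2} goes in the opposite direction.

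\subsection{Outline of the paper}
Section~\ref{sec:setup} states the results of Orlov and Halpern-Leistner that we use and describes our GIT problems. Section~\ref{sec:stab} defines stable envelopes and uses them to decompose windows. Section~\ref{sec:lef} constructs the Lefschetz decomposition and proves Theorem~\ref{thm:intro2}. Section~\ref{sec:toric} treats toric singularities and ends with examples.

\section{Setup}\label{sec:setup}

\subsection{Notation}
We work over $\C$, and all functors are derived. We write $D^b(Y/G)$ for the bounded derived category of $G$-equivariant coherent sheaves on $Y$. In a semi-orthogonal decomposition $\langle\cA,\cB\rangle$ we have $\RHom(\cB,\cA)=0$. An object $T$ is \emph{silting} if it generates the category as a thick subcategory and $\Hom(T,T[i])=0$ for $i>0$. The standard basis of $\Z^r$ is $\delta_1,\dots,\delta_r$, and vectors are compared coordinatewise.

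\subsection{Singularity categories}\label{sec:sing}
Let $R=\bigoplus_{i\ge0}R_i$ be a finitely generated normal Gorenstein domain of dimension at least two, with $R_0=\C$. Its \emph{Gorenstein parameter} $a$ is defined by $\omega_R\cong R(-a)$. Put
\[
U=\Spec R\setminus\{0\},\qquad X=[U/\Gm],\qquad \Dsg(R)=D^b(\operatorname{gr}R)/\operatorname{Perf}(\operatorname{gr}R).
\]
The stack $X$ is proper and Deligne--Mumford. Its coherent sheaves are the finitely generated graded modules modulo those of finite length.

\begin{thm}[Orlov \cite{Orl}]\label{thm:orlov}
If $a>0$, then $\cO_X,\dots,\cO_X(a-1)$ is an exceptional collection, and
\[
D^b(X)=\langle\cO_X,\dots,\cO_X(a-1),\mathcal D\rangle\quad\text{with}\quad\mathcal D\cong\Dsg(R).
\]
\end{thm}

No smoothness of $X$ is required here.

\subsection{Strata and windows}
Let a diagonalizable group $G$ act on a smooth connected quasi-projective variety $Y$. Let $\lambda\colon\Gm\hookrightarrow G$ be a subgroup, and let $Z$ be a $G$-invariant connected component of $Y^\lambda$. Set
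\[
S^\pm=\{y\in Y:\ \lim_{t\to0}\lambda(t)^{\pm1}y\text{ exists and lies in }Z\}.
\]
These are smooth locally closed subvarieties, and the limit maps make them bundles of affine spaces over $Z$ \cite{BB}. Let $\eta^+$ be the sum of the positive $\lambda$-weights of $T_Y|_Z$, and let $-\eta^-$ be the sum of the negative ones. The conormal bundle of $S^+$ thus has positive weights along $Z$, with sum $\eta^-$. Functions on $S^+$ that vanish on $Z$ have negative weights.

The category $D^b(Z/G)$ is the direct sum of its $\lambda$-weight parts $D^b(Z/G)_u$. Every character of $\lambda(\Gm)$ extends to $G$, so each part is equivalent to the derived category of $[Z/(G/\lambda)]$. The \emph{weights at $Z$} of an object $F\in D^b(Y/G)$ are those $u$ for which $F|_Z$ has a nonzero part of weight $u$.

Now take several such pairs $(\lambda_p,Z_p)$, with $1\le p\le r$. We call $S_1^+,\dots,S_r^+$ a \emph{KN sequence} if these sets are disjoint and $S_1^+\cup\dots\cup S_p^+$ is closed for every $p$. They are then Kempf--Ness strata in the sense of \cite{HL}. We use the same term for the sets $S_p^-$, which are obtained by inverting the $\lambda_p$.

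\begin{thm}[{Halpern-Leistner \cite[Theorems 2.10 and 3.29]{HL}}]\label{thm:HL}
Let $S_1^+,\dots,S_r^+$ be a KN sequence with open complement $Y'$, and let $c\in\Z^r$.
\begin{enumerate}
\item Suppose that, for every $p$, the weights of $F$ at $Z_p$ are at least $c_p$ and those of $F'$ are less than $c_p+\eta^-_p$. Then restriction to $Y'$ is an isomorphism on $\RHom(F,F')$.
\item Restriction is an equivalence from the full subcategory of objects with weights in $[c_p,c_p+\eta_p^-)$ at every $Z_p$ onto $D^b(Y'/G)$.
\end{enumerate}
\end{thm}

For a KN sequence of sets $S_p^-$, part (2) holds with intervals of length $\eta_p^+$.

\subsection{GIT problem}
\begin{defin}\label{def:conical}
A \emph{conical GIT problem with parameter $a\geq 1$} consists of $Y$, $G$ and $(\lambda_p,Z_p)_{p=1}^r$ as above, together with a character $\chi$ of $G$, such that:
\begin{enumerate}
\item $S_1^+,\dots,S_r^+$ is a KN sequence whose union is $Y$;
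\item $S_r^-,\dots,S_1^-$ is a KN sequence;
\item $e_p:=\langle\chi,\lambda_p\rangle$ is positive and $\eta_p^+-\eta_p^-=ae_p$ for every $p$.
\end{enumerate}
Its \emph{quotient} is $X=[Y_+/G]$, where $Y_+=Y\setminus\bigcup_p S_p^-$. Its \emph{fixed stacks} are $\mathcal Z_p=[Z_p/(G/\lambda_p)]$. We write $(1)$ for the twist by $\chi$.
\end{defin}

Condition (3) expresses crepancy. We allow groups other than $\Gm$ because toric singularities in general have crepant resolutions only by stacks.

\section{Stable envelopes}\label{sec:stab}

In this section $S_1^+,\dots,S_r^+$ is any KN sequence. Let $Y_p$ be the complement of the first $p-1$ strata, and let $Y_-$ be the complement of all of them. For $F\in D^b(Y/G)$, let $F_{p,u}$ be the part of $F|_{Z_p}$ of weight $u$.

\subsection{Defining the functors}
For $c\le c'$ in $\Z^r$, define the window
\[
\W(c,c')=\{F\in D^b(Y/G):\ \text{the weights of $F$ at $Z_p$ lie in }[c_p,\,c'_p+\eta_p^-)\text{ for all }p\}.
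\]
It is a full triangulated subcategory. By Theorem~\ref{thm:HL}(2), $\W(c,c)\cong D^b(Y_-/G)$.

\begin{defin}
Let $i\colon S_p^+\to Y_p$ be the closed immersion and $\pi\colon S_p^+\to Z_p$ the limit map. The \emph{stable envelope}
\[
\Stab_{c,p}\colon D^b(Z_p/G)_{c_p}\longrightarrow D^b(Y/G)
\]
sends $E$ to the extension of $i_*\pi^*E$ from $Y_p$ to $Y$ whose weights at $Z_q$ lie in $[c_q,c_q+\eta_q^-)$ for all $q<p$.
\end{defin}

This is an exact functor by Theorem~\ref{thm:HL}(2), applied to the first $p-1$ strata.

\begin{lem}\label{lem:weights}
The object $\Stab_{c,p}(E)$ lies in $\W(c,c+\delta_p)$, and $\Stab_{c,p}(E)_{p,c_p}\cong E$ naturally in $E$.
\end{lem}

\begin{proof}
For $q<p$ the condition at $Z_q$ holds by construction. For $q>p$ the restriction to $Z_q$ is zero, since $Z_q\subset Y_p\setminus S_p^+$.

Let $\mathcal N^\vee$ be the conormal bundle of $S_p^+$. The object $i^*i_*\pi^*E$ has a finite filtration with pieces $\pi^*E\otimes\bigwedge^k\mathcal N^\vee[k]$, and the counit is the projection to the piece $k=0$. On $Z_p$, the pieces with $k>0$ have weights in $(c_p,c_p+\eta_p^-]$. This proves both claims.
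\end{proof}

\subsection{Full faithfulness}
\begin{lem}\label{lem:adj}
Suppose that the weights of $F$ at $Z_q$ are at least $c_q$ for all $q$. Then taking the part of weight $c_p$ at $Z_p$ gives an isomorphism
\[
\RHom_{Y/G}(F,\Stab_{c,p}E)\xrightarrow{\ \sim\ }\RHom_{Z_p/G}(F_{p,c_p},E).
\]
In particular, $\Stab_{c,p}$ is fully faithful.
\end{lem}

\begin{proof}
Apply Theorem~\ref{thm:HL}(1) to the first $p-1$ strata and use adjunction. The left side becomes
\[
\RHom_{Y_p/G}(F,i_*\pi^*E)=R\Gamma(S_p^+,K)^G,\qquad K=(i^*F)^\vee\otimes\pi^*E .
\]
The perfect complex $K$ has weights at most $0$ at $Z_p$.

Let $I$ be the ideal of $Z_p$ in $S_p^+$. The weights of $I/I^2$ are negative, so $\pi_*(I^k/I^{k+1}\otimes K)$ has weights at most $-k$. Represent $K$ by a bounded complex of equivariant vector bundles. Since $\pi$ is affine and $\pi_*\cO$ has non-positive weights, the weights of $\pi_*(I^k\otimes K)$ are at most $C-k$ for some constant $C$. Descending induction on $k$ now shows that $\pi_*(I\otimes K)$ has no part of weight zero. Restriction therefore identifies $R\Gamma(S_p^+,K)^G$ with
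\[
R\Gamma(Z_p,K|_{Z_p})^G=\RHom_{Z_p/G}(F_{p,c_p},E).
\]
The composite restricts a morphism to $Z_p$ and follows it with the counit, so it is the stated map. For the last assertion, take $F=\Stab_{c,p}E'$ and use Lemma~\ref{lem:weights}.
\end{proof}

\subsection{Decomposing windows}
A \emph{path} from $c$ to $c'$ is a sequence $c=c^0,\dots,c^m=c'$ with $c^{j+1}=c^j+\delta_{p_j}$. The indices $p_j$ may come in any order. Let $\cS_j$ be the essential image of $\Stab_{c^j,p_j}$.

\begin{prop}\label{prop:sod}
Every path from $c$ to $c'$ gives a semi-orthogonal decomposition
\[
\W(c,c')=\langle\cS_0,\dots,\cS_{m-1},\W(c',c')\rangle .
\]
\end{prop}

\begin{proof}
By induction it suffices to prove $\W(c,c')=\langle\cS_0,\W(c+\delta_p,c')\rangle$, where $p=p_0$. Both subcategories lie in $\W(c,c')$, the first by Lemma~\ref{lem:weights}. An object $F$ of the second has $F_{p,c_p}=0$, so $\RHom(F,\cS_0)=0$ by Lemma~\ref{lem:adj}.

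Let $F$ be any object of $\W(c,c')$. By Lemma~\ref{lem:adj} there is a morphism $F\to\Stab_{c,p}(F_{p,c_p})$ inducing the identity in weight $c_p$ at $Z_p$. Its fiber lies in $\W(c,c')$ and has no part of that weight. Hence the fiber lies in $\W(c+\delta_p,c')$.
\end{proof}

\section{Lefschetz decompositions and singularity categories}\label{sec:lef}

\subsection{Conical GIT problems}
\begin{thm}\label{thm:lef}
The quotient $X$ of a conical GIT problem with parameter $a$ has a semi-orthogonal decomposition
\[
D^b(X)=\langle\cA,\cA(1),\dots,\cA(a-1)\rangle .
\]
The category $\cA$ has a semi-orthogonal decomposition consisting of $e_p$ copies of $D^b(\mathcal Z_p)$ for each $p$. Its first component is a copy of $D^b(\mathcal Z_r)$, in which $\cO_{\mathcal Z_r}$ corresponds to $\cO_X$.
\end{thm}

\begin{proof}
Put $e=(e_1,\dots,e_r)$. The intervals defining $\W(0,ae)$ have lengths $ae_p+\eta_p^-=\eta_p^+$. By Theorem~\ref{thm:HL}(2) for the strata $S_p^-$, restriction identifies $\W(0,ae)$ with $D^b(X)$. Since the $S_p^+$ cover $Y$, we also have $\W(c,c)=0$ for all $c$.

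Choose a path from $0$ to $e$ with first step $\delta_r$. Its translates by $0,e,\dots,(a-1)e$ concatenate to a path from $0$ to $ae$. Apply Proposition~\ref{prop:sod} to this path and to each of its $a$ segments. We obtain
\[
\W(0,ae)=\langle\W(0,e),\W(e,2e),\dots,\W((a-1)e,ae)\rangle .
\]
Twisting by $\chi$ raises the weights at $Z_p$ by $e_p$, so $\W(je,(j+1)e)=\W(0,e)(j)$. Let $\cA$ be the restriction of $\W(0,e)$ to $X$. The chosen path has $e_p$ steps in direction $p$, which gives the decomposition of $\cA$.

It remains to identify $\Stab_{0,r}(\cO_{Z_r})$. The stratum $S_r^+=Y_r$ is open and dense, so $i_*\pi^*\cO_{Z_r}=\cO_{Y_r}$. Every other stratum has positive codimension, so $0\in[0,\eta_q^-)$ for $q<r$. The required extension of $\cO_{Y_r}$ is therefore $\cO_Y$.
\end{proof}

\begin{cor}\label{cor:sing}
Let $R$ be as in Section~\ref{sec:sing}, with Gorenstein parameter $a$. Suppose that $([U/\Gm],\cO(1))$ is the quotient of a conical GIT problem with parameter $a$. Write $\cA=\langle\cO_X,\cB\rangle$. Then
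\[
\Dsg(R)=\langle\cB_0,\dots,\cB_{a-1}\rangle\quad\text{with}\quad\cB_j\cong\cB .
\]
\end{cor}

\begin{proof}
The stack $X$ is smooth and proper, and $\cO_X$ is exceptional by Theorem~\ref{thm:orlov}. Thus $\cB$ is defined, and Theorem~\ref{thm:lef} gives
\[
D^b(X)=\langle\cO_X,\cB,\cO_X(1),\cB(1),\dots,\cO_X(a-1),\cB(a-1)\rangle .
\]
For $j=a-2,\dots,0$, mutate $\cB(j)$ to the right through $\cO_X(j+1),\dots,\cO_X(a-1)$. This replaces it by an equivalent subcategory $\cB_j$ and leaves the line bundles unchanged. With $\cB_{a-1}=\cB(a-1)$, we obtain
\[
D^b(X)=\langle\cO_X,\dots,\cO_X(a-1),\cB_0,\dots,\cB_{a-1}\rangle .
\]
Now compare with Theorem~\ref{thm:orlov}.
\end{proof}

\subsection{Crepant resolutions}
\begin{thm}\label{thm:crepant}
Let $R$ be as in Section~\ref{sec:sing}. Let $Y\to\Spec R$ be a projective $\Gm$-equivariant crepant resolution which is an isomorphism over $U$. Then the conclusions of Theorem~\ref{thm:lef} and Corollary~\ref{cor:sing} hold, with $e_p=1$ and with the components of $Y^{\Gm}$ as fixed stacks.
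\end{thm}

\begin{proof}
Take $G=\Gm$, and let $\chi$ and all $\lambda_p$ be the identity. Since $Y$ is proper over $\Spec R$, every point has a limit as $t\to0$. A point has a limit as $t\to\infty$ exactly when it lies over the vertex. Hence the $S_p^+$ cover $Y$, and $Y_+=U$.

Embed $Y$ equivariantly as a closed subvariety of $\Spec R\times\mathbb P^k$, with a diagonal action on $\mathbb P^k$. On each $Z_p$, the nonzero homogeneous coordinates have a single weight $w_p$. On $S_p^+$ this is the smallest weight of a nonzero coordinate, and on $S_p^-$ it is the largest. The limit maps are morphisms on the loci where these weights are constant. Numbering the components by decreasing $w_p$ therefore gives conditions (1) and (2) of Definition~\ref{def:conical}.

By crepancy, a generator of $\omega_R$ of degree $a$ trivializes $\omega_Y$. The tangent weights at every fixed point therefore sum to $a$, which is condition (3). At $Z_r$ these weights are non-negative and not all zero, so $a\ge1$.
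\end{proof}

\section{Toric singularities}\label{sec:toric}

\subsection{Collections containing the structure sheaf}
We need to keep track of the structure sheaf in Kawamata's theorem. The argument follows the proof of that theorem by variation of GIT in \cite[Section 5]{BFK}.

Let a diagonalizable group $H$ act linearly on $V=\mathbb A^m$ with weights $\beta_1,\dots,\beta_m$, and let $\theta$ be a rational character. A point is $\theta$-semistable when $\theta$ lies in the cone spanned by the weights of its nonzero coordinates. Call $\theta$ \emph{generic} if all semistable points have finite stabilizers. For generic $\theta$, put
\[
\ell(V,H,\theta)=\sum_J\Big|\bigcap_{i\in J}\ker\beta_i\Big| .
\]
Here $J$ runs over the index sets for which $(\beta_i)_{i\in J}$ is a basis of the rational character space and spans a cone containing $\theta$.

\begin{lem}\label{lem:toricstack}
Suppose that $\C[V]^H=\C$, that $\theta$ is generic and that $V^{ss}(\theta)\ne\emptyset$. Then $D^b(V^{ss}(\theta)/H)$ has a full exceptional collection of length $\ell(V,H,\theta)$ which contains the structure sheaf.
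\end{lem}

\begin{proof}
We use induction on $\dim H$. If $H$ is finite, then $V=0$, and the characters of $H$ form such a collection.

Suppose that $\dim H>0$, and put $\beta=\sum_i\beta_i$. Since there are no nonconstant invariants, some cocharacter is positive on every $\beta_i$. Hence $V^{ss}(\theta-t\beta)$ is empty for $t\gg0$. Perturb $\theta$, without changing its semistable locus, so that it lies on no hyperplane spanned by weights and the ray $\theta-t\beta$ meets no intersection of two such hyperplanes.

Let $\theta_0$ be a point where the ray crosses such a hyperplane $\lambda^\perp$. Choose $\lambda$ primitive with $\kappa=\langle\beta,\lambda\rangle>0$. Put $Y=V^{ss}(\theta_0)$ and $Z=Y^\lambda$. Let $Y_+$ and $Y_-$ be the semistable loci just before and just after the crossing. They are open in $Y$.

If $\theta_0$ is interior to the weight cone of a point, then that point lies in both $Y_+$ and $Y_-$. For any other point of $Y$, the character $\theta_0$ lies in a face of the weight cone spanning $\lambda^\perp$. The $\lambda$-weights of the point are then all non-negative or all non-positive, and its limit lies in $Z$. So nothing changes if $Z$ is empty, and otherwise
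\[
Y_\pm=Y\setminus S^\mp,\qquad \eta^+-\eta^-=\kappa .
\]
In the latter case, Theorem~\ref{thm:HL}(2) and Proposition~\ref{prop:sod} give, for any integer $c$,
\begin{equation}\label{eq:wall}
D^b(Y_+/H)\cong\W(c,c+\kappa)=\langle\cS_0,\dots,\cS_{\kappa-1},\W(c+\kappa,c+\kappa)\rangle .
\end{equation}
The last component is equivalent to $D^b(Y_-/H)$. Each $\cS_j$ is equivalent to $D^b(Z/(H/\lambda))$. The triple $(V^\lambda,H/\lambda,\theta_0)$ satisfies the hypotheses of the lemma and has semistable locus $Z$, so the induction hypothesis applies to the $\cS_j$.

We now move backwards along the ray, starting from the empty quotient. If $\eta^-=0$, then $Y_-$ is empty. We take $c=0$, and $\cO_Z$ corresponds to $\cO_Y\in\cS_0$. If $\eta^->0$, then $Y_-$ is nonempty. We take $c=-\kappa$, and $\cO_{Y_-}$ corresponds to $\cO_Y\in\W(0,0)$. In both cases \eqref{eq:wall} gives a full exceptional collection on $[Y_+/H]$ containing the structure sheaf.

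It remains to check the length. The bases lost or gained at $\theta_0$ are the sets $J_0\cup\{i\}$, where $J_0$ is counted by $\ell(V^\lambda,H/\lambda,\theta_0)$ and $\langle\beta_i,\lambda\rangle$ is positive or negative, respectively. Such a basis contributes $|\langle\beta_i,\lambda\rangle|$ times the contribution of $J_0$. Thus $\ell$ drops by $\kappa\,\ell(V^\lambda,H/\lambda,\theta_0)$ at the crossing, in agreement with \eqref{eq:wall}.
\end{proof}

\subsection{The GIT problem of a triangulation}\label{sec:triang}
Let $P,\sigma,R,v$ be as in the introduction, and let $m_0\in M$ be the height function. The canonical module of $R$ is the ideal generated by the monomial $m_0$, so $a=\langle m_0,v\rangle>0$. In this subsection we assume that $U$ is smooth. Equivalently, every proper face of $\sigma$ is a smooth cone.

Let $u_1,\dots,u_n\in N$ be the vertices of $P$. Choose a regular triangulation of $P$ with these vertices, and let $\Sigma$ be the fan over it. We identify cones of $\Sigma$ with subsets of $\{1,\dots,n\}$. Regularity provides a convex function $\psi=\max_\rho\psi_\rho$ on $\sigma$. Here $\rho$ runs over the maximal cones, $\psi_\rho\in M_\Q$, and $\psi=\psi_\rho$ holds exactly on $\rho$.

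For $\tau\subset\{1,\dots,n\}$, let $O_\tau\subset\mathbb A^n$ be the set of points whose vanishing coordinates are exactly those in $\tau$. The $u_i$ define a surjection $\phi\colon\Gm^n\to N\otimes\Gm$. Put
\[
Y=\bigcup_{\tau\in\Sigma}O_\tau,\qquad G=\{(g,t)\in\Gm^n\times\Gm:\ \phi(g)=v(t)\},\qquad\chi(g,t)=t .
\]
The group $G$ acts on the open set $Y\subset\mathbb A^n$ through $g$. The stack $[Y/\ker\phi]$ is the crepant toric resolution given by the triangulation, and $G/\ker\phi=\Gm$ acts on it through $v$.

Let $\Pi$ be the set of cones $p\in\Sigma$ for which
\[
v=\sum_{i\in p}b_iu_i\qquad\text{with all }b_i\ne0 .
\]
The $b_i$ are rational and are determined by $p$. Split $p=p^+\sqcup p^-$ according to their signs, and put $b_i=0$ for $i\notin p$. Let $e_p$ be their least common denominator, and define
\[
\lambda_p(t)=(t^{e_pb_1},\dots,t^{e_pb_n},t^{e_p})\in G,\qquad Z_p=Y^{\lambda_p},\qquad \mu(p)=\sum_{i\in p}b_i\psi(u_i).
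\]
The homomorphism $\lambda_p$ is injective. The set $Z_p$ is nonempty and open in the linear space $\{x_i=0:i\in p\}$, so it is connected. Every maximal cone $\rho$ contains exactly one $p\in\Pi$, and then $\mu(p)=\psi_\rho(v)$. Number $\Pi$ by increasing $\mu$, breaking ties arbitrarily.

\begin{lem}\label{lem:toricconical}
These data form a conical GIT problem with parameter $a$ and quotient $[U/\Gm]$.
\end{lem}

\begin{proof}
The sets $S_p^\pm$ are unions of orbits $O_\tau$. From the definition of $\lambda_p$,
\begin{equation}\label{eq:strata}
O_\tau\subset S_p^\pm\quad\Longleftrightarrow\quad p^\mp\subset\tau\ \text{ and }\ \tau\cup p\in\Sigma .
\end{equation}
Put $y=\sum_{i\in\tau}u_i$. If the right side holds, then $y\pm\varepsilon v$ lies in the relative interior of $\tau\cup p$ for small $\varepsilon>0$. This determines the cone $\tau\cup p$, and hence $p$, which is the support of $v$ in that cone. So strata of the same sign are disjoint.

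Conversely, suppose that $y\pm\varepsilon v$ lies in $\sigma$ for small $\varepsilon>0$. It then lies in the relative interior of a fixed cone $\tau'\supset\tau$. The vector $\pm v$ is in the span of $\tau'$, with positive coefficients on $\tau'\setminus\tau$. Its support $p$ satisfies the right side of \eqref{eq:strata}.

Since $v$ is interior to $\sigma$, the point $y+\varepsilon v$ always lies in $\sigma$. The point $y-\varepsilon v$ lies in $\sigma$ for small $\varepsilon$ exactly when $y$ is interior. Thus the $S_p^+$ cover $Y$, and $Y_+$ is the union of the $O_\tau$ with $\tau\subset\partial\sigma$. These $\tau$ are exactly the proper faces of $\sigma$, which are smooth and are not subdivided. By Cox's construction \cite{Cox}, $Y_+\to U$ is a torsor under $\ker\phi$. Hence $[Y_+/G]=[U/\Gm]$, and $\chi$ gives $\cO(1)$.

Next we check the closure relations. Suppose that $O_\tau\subset S_p^\pm$. Evaluating $\psi$ at $y\pm\varepsilon v$ gives
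\[
\pm\mu(p)=\max\{\pm\psi_\rho(v):\ \rho\supset\tau\},
\]
and the maximum is attained exactly at the cones $\rho\supset\tau\cup p$. An orbit in the closure of $O_\tau$ is of the form $O_{\tau'}$ with $\tau'\supset\tau$. By the previous paragraph it lies in some $S_q^\pm$, and the formula gives $\pm\mu(q)\le\pm\mu(p)$. If equality holds, a maximal cone containing $\tau'\cup q$ also contains $p$, so $q=p$. This proves conditions (1) and (2) of Definition~\ref{def:conical}.

Finally, $\langle\chi,\lambda_p\rangle=e_p$, and all $u_i$ have height one. Therefore
\[
\eta_p^+-\eta_p^-=e_p\sum_ib_i=e_p\langle m_0,v\rangle=ae_p . \qedhere
\]
\end{proof}

For a maximal cone $\rho$, let $\mult(\rho)$ be the index in $N$ of the lattice spanned by the $u_i$ with $i\in\rho$.

\begin{lem}\label{lem:fixed}
Each $D^b(\mathcal Z_p)$ has a full exceptional collection which contains the structure sheaf and has length $\sum_{\rho\supset p}\mult(\rho)/e_p$.
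\end{lem}

\begin{proof}
We apply Lemma~\ref{lem:toricstack} to $H=G/\lambda_p$ and $V=\{x_i=0:i\in p\}$. The rational character space of $G$ is $\Q^{n+1}/M_\Q$, where $m\in M_\Q$ is embedded as
\[
(\langle m,u_1\rangle,\dots,\langle m,u_n\rangle,-\langle m,v\rangle).
\]
An invariant monomial gives $m\in\sigma^\vee$ with $\langle m,v\rangle=0$, so $m=0$. Thus $\C[V]^H=\C$.

Let $\theta$ be the class of $(\psi(u_1),\dots,\psi(u_n),-\mu(p))$. It pairs to zero with $\lambda_p$, so it is a rational character of $H$. Let $\tau\supset p$ be any subset of indices. Then $O_\tau$ is semistable exactly when some $m\in M_\Q$ satisfies $\langle m,u_i\rangle\le\psi(u_i)$ for all $i$, with equality on $\tau$. The further equation $\langle m,v\rangle=\mu(p)$ is automatic because $\tau\supset p$. By the choice of $\psi$, such an $m$ exists exactly when $\tau\in\Sigma$. Hence $V^{ss}(\theta)=Z_p$.

Let $\rho\supset p$ be a maximal cone. The stabilizer in $G$ of a point of $O_\rho$ maps onto $\Gm$ under $\chi$, with kernel of order $\mult(\rho)$. Its subgroup $\lambda_p(\Gm)$ maps onto $\Gm$ with kernel of order $e_p$. So the stabilizer in $H$ has order $\mult(\rho)/e_p$. Every other stabilizer on $Z_p$ is contained in one of these, so $\theta$ is generic. The sets $J$ counted by $\ell(V,H,\theta)$ are the complements of the cones $\rho\supset p$, which gives the stated length.
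\end{proof}

\subsection{The classification}
\begin{thm}\label{thm:toric}
For every $P$ and $v$, the following are equivalent: \textup{(1)} $U$ is smooth; \textup{(2)} $\Dsg(R)$ has a full exceptional collection; \textup{(3)} $\Dsg(R)$ has a silting object. The collection in \textup{(2)} has length $a(\Vol(P)-1)$.
\end{thm}

\begin{proof}
Assume (1). By Lemma~\ref{lem:toricconical}, Lemma~\ref{lem:fixed} and Theorem~\ref{thm:lef}, the category $\cA$ has a full exceptional collection containing $\cO_X$. Its length is
\[
\sum_{p\in\Pi}\ \sum_{\rho\supset p}\mult(\rho)=\Vol(P).
\]
Mutate the objects that precede $\cO_X$ to its right. This gives a full exceptional collection of length $\Vol(P)-1$ in $\cB$. Corollary~\ref{cor:sing} now gives (2), with the stated length.

Write this collection as $E_1,\dots,E_k$. Since $X$ is smooth and proper, the complexes $\RHom(E_i,E_j)$ are bounded. Hence $\bigoplus_iE_i[si]$ is silting for $s\gg0$, as in \cite{AI}. This proves (3).

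Now suppose that $U$ is singular at a point $x$, with stabilizer $\mu_s\subset\Gm$. Let $E$ be the pushforward of $\cO$ along $x\colon\Spec\C\to X$. Near $x$, the stack $X$ is \'etale locally the quotient by $\mu_s$ of a slice, whose local ring $A$ is not regular. Thus
\[
\Ext^i_X(E,E)=\Ext_A^i(\C,\C)^{\oplus s}\neq0\qquad\text{for all }i\ge0 .
\]
Theorem~\ref{thm:orlov} gives a triangle $E'\to E\to L$, with $E'\in\mathcal D$ and $L$ perfect. Since $X$ is proper and Gorenstein, the complexes $\RHom(L,E)$, $\RHom(E,L)$ and $\RHom(L,L)$ are bounded. Hence $\Hom(E',E'[i])\neq0$ for all $i\gg0$. In a category with a silting object, these groups vanish for $i\gg0$. So (3) fails.

To exclude (2), we show that a full exceptional collection in $\mathcal D$ would make all its $\RHom$ complexes bounded. Such a collection extends, by Theorem~\ref{thm:orlov}, to a full exceptional collection $T_1,\dots,T_l$ in $D^b(X)$. Fullness means that $D^b(X)=\langle T_1,\dots,T_l\rangle$. Any $F\in D^b(X)$ therefore has a finite filtration whose factors are finite sums of shifts of the $T_i$, and these factors are exact functors of $F$.

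For each $i$, the multiplicity of $T_i$ is thus a homological functor on $D^b(X)$ of finite total dimension. Since $X$ is proper, such functors are corepresented by perfect complexes; this is the duality between perfect complexes and bounded coherent complexes \cite{BNP}. Let $Q_1,\dots,Q_l$ be the corepresenting objects, so that $\RHom(Q_i,T_j)$ is $\C$ for $i=j$ and zero otherwise. They form the dual exceptional collection and generate $D^b(X)$. Every object of $D^b(X)$ is then perfect, contradicting the existence of $E$. So (2) fails as well.
\end{proof}

\subsection{Applications and examples}
\begin{cor}\label{cor:fano}
Let $B$ be a smooth toric Fano variety of positive dimension, and let $L$ be ample with $L^a\cong\omega_B^{-1}$. Then
\[
D^b(B)=\langle\cA,\cA\otimes L,\dots,\cA\otimes L^{a-1}\rangle,
\]
where $\cA$ has a full exceptional collection beginning with $\cO_B$.
\end{cor}

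\begin{proof}
The ring $R=\bigoplus_jH^0(B,L^j)$ is toric and Gorenstein with parameter $a$. Its punctured spectrum is the $\Gm$-torsor of $L^{-1}$, so $U$ is smooth and $(X,\cO(1))=(B,L)$. Apply Theorem~\ref{thm:lef} and the first paragraph of the proof of Theorem~\ref{thm:toric}.
\end{proof}

\begin{exa}
Let $P$ be the unit square, with $u_1=(0,0,1)$, $u_2=(1,0,1)$, $u_3=(0,1,1)$ and $u_4=(1,1,1)$. Take $v=(\alpha,\beta,a)$ with $\alpha,\beta>0$ and $\gamma=a-\alpha-\beta>0$. Then
\[
R=\C[x,y,z,w]/(xy-zw),\qquad \deg(x,y,z,w)=(\alpha,\,a-\alpha,\,\beta,\,a-\beta).
\]
Triangulate along the diagonal $u_2u_3$. The identities
\[
v=\gamma u_1+\alpha u_2+\beta u_3=(a-\beta)u_2+(a-\alpha)u_3-\gamma u_4
\]
show that there are two fixed stacks. Both are points, and both have $e_p=1$. Thus $\Dsg(R)$ has a full exceptional collection of length $a$, as Kn\"orrer periodicity also predicts. At the second fixed point, $\eta^-=\gamma<a$. So even here the line bundles $\cO,\dots,\cO(a-1)$ do not fit into the window used to cross that wall.
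\end{exa}

\begin{exa}
Let $B$ be any smooth Fano variety of positive dimension with a $\Gm$-action having exactly $k$ fixed points. The total space $Y$ of $\omega_B$ is a crepant resolution of the anticanonical cone $\Spec R$. Grade $R$ by the natural lift of the action, composed with scaling of the fibers with weight $a\gg0$. This grading is positive and has Gorenstein parameter $a$, and $Y$ has $k$ fixed points. By Theorem~\ref{thm:crepant}, $\Dsg(R)$ has a full exceptional collection of length $a(k-1)$. No exceptional collection on $B$ is needed.
\end{exa}

\end{document}
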